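\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\rh}{r_{\rm h}}
\newcommand{\zh}{z_{\rm h}}
\newcommand{\rs}{r_{\rm s}}

\begin{document}

\title{Shadow thermodynamics of rotating AdS black holes:\\ an area theorem and a sharp limit on the thermal profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The shadow of an AdS black hole (BH) can represent its phase structure only if it grows with the horizon. For rotating BHs this has been checked numerically in examples. We prove it for a class of regular and singular geometries that contains the rotating Bardeen-AdS, rotating Hayward-AdS and Kerr--Newman-AdS BHs. For a static observer at infinity, the area and the solid angle of the shadow increase strictly with the entropy at fixed angular momentum $J$ and pressure. This holds for every spin, charge, pressure and inclination. The shadow radius therefore reproduces the stability branches, the first-order jump and the critical exponent of the entropy. The thermal profile requires more, namely that successive shadows be nested. We prove nesting throughout the class for $J\le j_*l^2$, where $l$ is the AdS radius and $j_*\simeq0.517$ is an explicit algebraic number. The constant is optimal: for any larger $J$, the retrograde edge of the Kerr-AdS shadow moves inward over a range of increasing entropy. For the three named families, every isobar with a phase transition lies in the nested range.
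\end{abstract}

\noindent{\it Keywords}: Black hole shadow; Thermodynamics; Regular spacetime; Rotation

\section{Introduction}

Horizon-scale imaging \cite{EHT} has made the shadow one of the most direct ways to characterize a black hole (BH). Thermodynamic quantities, on the other hand, are defined at the event horizon, which cannot be seen. Charged and rotating AdS BHs have a small/large transition of van der Waals type \cite{CCK,KM}, and one would like to read it from the motion of light. Wei and Liu showed that the photon sphere of the charged AdS BH carries this information \cite{WL}. Wei, Liu and Wang did the same for the circular photon orbits of Kerr-AdS \cite{WLW}.

Zhang and Guo replaced the photon orbit by the shadow \cite{ZG}. They gave a general argument that the shadow radius grows with the horizon radius in spherical symmetry, and they tested Kerr-AdS numerically at fixed angular momentum. Belhaj et al.\ introduced thermal images of the charged AdS BH and fitted a shadow critical exponent close to $1/2$ \cite{Belhaj}. Guo, Li and Li carried this program to regular spacetime \cite{GLL}. For the static Bardeen-AdS BH at sample values of the charge and pressure, they found that the two radii are positively correlated. They then built a thermal profile by assigning to each shadow contour the temperature of its BH. Later work treated the static Hayward-AdS BH \cite{Hay} and constructed asymmetric profiles for Kerr-AdS \cite{LRQ}; see also \cite{CM}. A recent review identifies monotonicity of the map from thermodynamic states to shadow observables as the central issue for one-parameter branches \cite{Review}.

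To our knowledge, that monotonicity has not been proved for rotating AdS BHs, and it has not been determined when their thermal profile is well defined. Rotation creates a real difficulty. Adding mass at fixed angular momentum lowers the spin parameter, which shifts the shadow sideways. We shall see that this shift can overcome the growth on one side.

This paper answers both questions for an observer at infinity. Sec.~\ref{s2} proves that the shadow area always increases with the entropy (Theorem~\ref{t1}). Sec.~\ref{s3} applies this to the phase transition. Sec.~\ref{s4} finds the optimal range of angular momentum in which the thermal profile exists (Theorem~\ref{t2}). Sec.~\ref{s5} gives conclusions and discussions. We use the units $G_{\rm N}=\hbar=k_{\rm B}=c=1$.

\section{The shadow of the rotating AdS BH}\label{s2}

\subsection{Metric and isobars}

We consider Carter's metric \cite{Carter} with a radial mass function, in the manner of G\"urses and G\"ursey \cite{GG}:
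\begin{equation}\label{metric}
\dd s^2=-\frac{\Delta}{\Sigma}\Big(\dd t-\frac{a\sin^2\theta}{\Xi}\dd\phi\Big)^2+\frac{\Sigma}{\Delta}\dd r^2+\frac{\Sigma}{\Delta_\theta}\dd\theta^2+\frac{\Delta_\theta\sin^2\theta}{\Sigma}\Big(a\,\dd t-\frac{r^2+a^2}{\Xi}\dd\phi\Big)^2 .
\end{equation}
Here $\Sigma=r^2+a^2\cos^2\theta$, $\Delta_\theta=1-a^2\cos^2\theta/l^2$, $\Xi=1-a^2/l^2$, and
\begin{equation}
\Delta=(r^2+a^2)(1+r^2/l^2)-F,\qquad F=2\Xi^2r\,m(r,M).
\end{equation}
The function $m$ is $C^2$ and tends to $M$ as $r\to\infty$. With this normalization $M$ is the physical mass and $J=aM\ge0$ is the angular momentum \cite{CCK,GPP}. The pressure is $P=3/(8\pi l^2)$.

Wherever $m>0$, put $\nu=r\partial_rm/m$ and $\mu=M\partial_Mm/m$. We call $m$ \emph{admissible} if, at all such points,
\begin{equation}\label{adm}
\mu\ge1,\qquad \nu\ge0,\qquad\text{and}\qquad \partial_r\nu\le0\ \text{ whenever }\nu>1 .
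\end{equation}
The Bardeen, Hayward and Kerr--Newman functions are, respectively,
\begin{equation}\label{three}
m=\frac{Mr^3}{(r^2+g^2)^{3/2}},\qquad m=\frac{Mr^3}{r^3+g^3},\qquad m=M-\frac{Q^2}{2r}.
\end{equation}
They are admissible at fixed $g$ or $Q$, since $\mu\geq 1$ and
\[
\nu=\frac{3g^2}{r^2+g^2},\qquad \nu=\frac{3g^3}{r^3+g^3},\qquad \nu=\frac{Q^2}{2Mr-Q^2}.
\]
Any $m=M-U(r)$ with $U$ convex and decreasing to zero is also admissible, because $r\partial_r\nu=\nu(1-\nu)+r^2\partial_r^2m/m$. For $a=0$, the first function in (\ref{three}) gives the metric of \cite{GLL}.

An \emph{isobar} is an open interval of masses, at fixed $J$, $P$ and $g$ or $Q$, on which $a<l$ and the largest zero $\rh>0$ of $\Delta$ is simple. The temperature and entropy are
\begin{equation}
T=\frac{\Delta'(\rh)}{4\pi(\rh^2+a^2)}>0,\qquad S=\frac{\pi(\rh^2+a^2)}{\Xi}.
\end{equation}
Since $m(\rh)>0$, conditions (\ref{adm}) give $0<m\le M$ for $r\ge\rh$. From now on we set $l=1$, except in the statements of theorems.

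It is convenient to use the radial variable
\begin{equation}
z=\frac{r^2+a^2}{1+r^2},\qquad r^2=\frac{\sigma_0}{1-z},\qquad \sigma_0=z-a^2,\qquad 1-z=\frac{\Xi}{1+r^2}.
\end{equation}
The exterior is $\zh<z<1$, and $S=\pi \zh/(1-\zh)$. We also define
\begin{equation}
h=\frac{F}{(1+r^2)^2}=2(1-z)^2r\,m,\qquad \rho=\frac{\sqrt\Delta}{1+r^2}=\sqrt{z-h}.
\end{equation}
Let $D=M\partial_M$ at fixed $J$ and $z$, so that $Da=-a$. From $D\ln r=a^2/\sigma_0$ and $\partial_z\ln r=\Xi/[2\sigma_0(1-z)]$ we obtain
\begin{equation}\label{hder}
Dh=\frac{h}{\sigma_0}\big[\mu\sigma_0+(1+\nu)a^2\big]>0,\qquad (1-z)\partial_zh+2h=\frac{(1+\nu)\Xi h}{2\sigma_0}.
\end{equation}
The horizon is a simple zero of $z-h$, and $Dh>0$. Hence $\zh$, $S$ and $\rh$ all have positive derivatives with respect to $M$.

For the families (\ref{three}), one isobar contains all the nonextremal BHs with the given parameters. Indeed, if a horizon exists at some mass, then $\Delta$ takes negative values at every larger mass, because $Dh>0$. The largest zero is then simple, since $\ln[(r^2+a^2)(1+r^2)/F]$ is strictly convex in $\ln r$.

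\subsection{The shadow}

The nonrotating coordinates at infinity are $\Phi=\phi+at$ and $\tan\Theta=\tan\theta/\sqrt\Xi$ \cite{HHT,GPP}. In them the conformal boundary has the metric $-\dd t^2+\dd\Theta^2+\sin^2\Theta\,\dd\Phi^2$. We place a static observer there at a fixed inclination $\Theta$.

Consider a null geodesic with unit energy in this frame and angular momentum $L$. It arrives with screen coordinates
\begin{equation}
x=L/\sin\Theta,\qquad y=p_\Theta ,
\end{equation}
where the polar case is understood as a limit. The sky is the disc $b^2=x^2+y^2<1$, and $b$ is the sine of the angle between the ray and the radial direction. The prograde side is $x>0$.

The Hamilton--Jacobi equation separates \cite{Carter}:
\begin{equation}\label{HJ}
\Sigma^2\dot r^2=\big[r^2+a^2-aL(1+r^2)\big]^2-\Delta k^2,\qquad
k^2=\Delta_\theta p_\theta^2+\frac{(a\sin^2\theta-\Delta_\theta L)^2}{\Delta_\theta\sin^2\theta},
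\end{equation}
with $k\ge0$ constant. Put $\alpha=a\sin\Theta$. At the observer, $\sin^2\Theta=\sin^2\theta/\Delta_\theta$, $\dd\Theta/\dd\theta=\sqrt\Xi/\Delta_\theta$ and $\Xi/\Delta_\theta=1-\alpha^2$. Therefore
\begin{equation}\label{k}
k^2=(x-\alpha)^2+(1-\alpha^2)y^2=(1-\alpha x)^2-(1-\alpha^2)(1-b^2).
\end{equation}
The right side of the radial equation equals $(1+r^2)^2[(z-\alpha x)^2-\rho^2k^2]$. A ray traced backward is captured when it meets no zero of this expression. The closed shadow is thus
\begin{equation}\label{shadow}
\Sh=\{(x,y):\ G\le0\ \text{ for all }z\in[\zh,1]\},\qquad G=\rho k+\alpha x-z .
\end{equation}
We define the shadow radius by $\pi \rs^2=\text{area}(\Sh)$. For $J=0$ this gives $\rs=\min_{r>\rh}r/\sqrt{f(r)}$ with $f=\Delta/r^2$. This is the radius used in \cite{GLL}, with their normalization $f(r_{\rm O})=1$.

At a point of the edge $\partial\Sh$, we call $z$ \emph{active} if $G=0$. It labels a limiting spherical photon orbit. We do not assume that it is unique. Below, $\nabla$ and $D$ act at fixed $z$, and $D$ also keeps $x,y$ fixed.

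\begin{lemma}\label{l1}
(i) $\Sh$ is a compact convex subset of the open unit disc, with the origin in its interior.

(ii) Every edge point has an active $z$. For each such $z$ we have $\zh<z<1$, $k>0$ and $\partial_zG=0$.

(iii) If $(x,y)\in\Sh$ and $x>0$, then $(-x,y)\in\Sh$.

(iv) The polar equation $b=b_{\rm e}(\psi,M)$ of the edge is locally Lipschitz. Wherever it is differentiable, the outward normal and the outward speed per unit $\ln M$ are, for any active $z$,
\begin{equation}\label{speed}
\mathbf n=\nabla G/|\nabla G|,\qquad v=-DG/|\nabla G| .
\end{equation}
\end{lemma}

\begin{proof}
(i) $G$ is convex in $(x,y)$. At the origin $G=\rho\alpha-z<0$, because $\rho^2\le z$ and $\alpha^2<z$. By (\ref{k}), the condition $G\le0$ at $z=1$ is $b\le1$, and it is strict for $b<1$. On the circle $b=1$ we have $k=1-\alpha x<2$. Since $h=O((1-z)^{3/2})$, it follows that $G=(1-z)(1-k/2)+o(1-z)>0$ for $z$ just below $1$. So this circle is excluded.

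(ii) By convexity the edge is the set $\max_zG=0$, and $z=1$ is not active by (i). The only point with $k=0$ is $(\alpha,0)$. There $G=\alpha^2-z<0$, so it is an interior point. For $k>0$, $G$ has slope $+\infty$ at $\zh$, so $\zh$ is not a maximum point.

(iii) Replacing $x$ by $-x$ increases $(z-\alpha x)^2-\rho^2k^2$ by $4h\alpha x\ge0$, and it keeps $z-\alpha x$ positive.

(iv) Over a compact interval of masses, the active configurations $(x,y,z,M)$ form a compact set. By (ii), $G$ is $C^1$ near this set. On it, convexity gives $(x,y)\cdot\nabla G\ge-G|_{x=y=0}>0$. By the implicit function theorem, $b_{\rm e}$ is locally the minimum over $z$ of functions of $(\psi,M)$ with uniformly bounded derivatives. Hence it is Lipschitz.

Now freeze an active $z$ and evaluate $G$ along the moving edge. This function of $(\psi,M)$ is nonpositive and vanishes at the given point. Its derivative there is therefore zero, which is (\ref{speed}). This is the usual envelope argument \cite{Danskin}.
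\end{proof}

\subsection{Motion of the edge}

At an active configuration, define
\begin{equation}
u=x-\alpha,\qquad c=\frac uk\in[-1,1],\qquad \sigma=z-\alpha^2\ge\sigma_0,\qquad q=-\frac{2\sigma_0\alpha\rho c}{\sigma}\le2a\rho .
\end{equation}
The equations $G=\partial_zG=0$ read
\begin{equation}\label{active}
\rho k=\sigma-\alpha u,\qquad 1-\partial_zh=\frac{2\rho}{k}=\frac{2\rho(\rho+\alpha c)}{\sigma}.
\end{equation}

\begin{lemma}\label{l2}
At an active configuration,
\begin{equation}\label{orbit}
(3-\nu)F\le2(1+r^2)(z+a^2-q),
\end{equation}
with equality if $\alpha=a$. If $c\le0$, then $\nu\le1$.
\end{lemma}

\begin{proof}
Multiply the second equation of (\ref{active}) by $2\sigma_0(1-z)$. Using (\ref{hder}) and $\sigma_0=\Xi-(1-z)$, we find
\[
\frac{(3-\nu)\Xi h}{1-z}=4h-2\sigma_0+\frac{4\sigma_0\rho^2}{\sigma}-2q\le4z-2\sigma_0-2q .
\]
Since $\Xi h/(1-z)=F/(1+r^2)$, this is (\ref{orbit}). Equality holds when $\sigma=\sigma_0$.

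Next introduce
\begin{equation}\label{Pi}
\Pi(r)=r\Delta'-4\Delta=(3-\nu)F-2(1+a^2)r^2-4a^2 .
\end{equation}
Inequality (\ref{orbit}) says that $\Pi(r)\le-2(1+r^2)q$. So $\Pi(r)\le0$ if $c\le0$. At the horizon $\Pi(\rh)>0$, and in particular $\nu(\rh)<3$.

Suppose that $\nu(r)>1$. By (\ref{adm}), $\nu$ then exceeds $1$ and is nonincreasing on all of $[\rh,r]$. On this interval $3-\nu$ and $F/r^2$ are both positive and nondecreasing. Hence $\Pi/r^2$ is nondecreasing, and $\Pi(r)>0$. This is impossible if $c\le0$.
\end{proof}

The main step is to compare the motion of the edge with the aberration produced by a boost of the observer (see \cite{Gren} for the aberration of shadows). A boost along $x$ acts on the screen through the vector field
\begin{equation}
\mathbf B=(1-x^2)\,\partial_x-xy\,\partial_y .
\end{equation}

\begin{lemma}\label{l3}
Let $\lambda=\alpha/(1-\alpha^2)$. At an active configuration,
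\begin{equation}\label{key}
-(D+\lambda\mathbf B)G=\frac{kh}{2\rho\sigma_0}\Big[\mu\sigma_0+(1+\nu)(a^2+\lambda\Xi\rho c)\Big]>0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $X=D+\lambda\mathbf B$ and $e=1-\alpha x$. From $D\alpha=-\alpha$ we get
\[
X(\alpha x)=-\lambda u(1+\alpha x),\qquad Xu=\lambda(2-\alpha^2-x^2),\qquad X[(1-\alpha^2)y^2]=-2\lambda u(1-\alpha^2)y^2 .
\]
The last two relations give $Xk=\lambda u(2e-k^2)/k$. Using $\rho k+\alpha x=z$, we obtain
\[
XG=-\frac{k\,Dh}{2\rho}+\lambda u\Big(\frac{2\rho e}{k}-1-z\Big).
\]
Now $e=1-z+\rho k$. By (\ref{active}) and (\ref{hder}),
\[
\frac{2\rho e}{k}=(1-z)(1-\partial_zh)+2(z-h)=1+z-\frac{(1+\nu)\Xi h}{2\sigma_0}.
\]
This proves the identity in (\ref{key}).

For the sign, note that $0\le\lambda\Xi\le a$. If $c\ge0$ or $\rho\le a$, the bracket is at least $\sigma_0>0$. Otherwise $\nu\le1$ by Lemma~\ref{l2}, and the bracket is at least
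\[
\sigma_0-2a(\rho-a)=h+(\rho-a)^2>0 .\qedhere
\]
\end{proof}

Since $D\operatorname{artanh}\alpha=-\lambda$, Lemma~\ref{l3} has a simple meaning. For an observer who counter-rotates with speed $\alpha$, the whole edge moves outward as the mass grows. For the static observer, we combine this with the asymmetry in Lemma~\ref{l1}(iii).

\begin{theorem}\label{t1}
Let $m$ be admissible. Along every isobar and at every inclination, the shadow radius $\rs$ is a strictly increasing function of $S$ and of $\rh$. On each compact part of the isobar there are constants $C_1,C_2>0$ such that
\begin{equation}\label{bilip}
C_1(S_2-S_1)\le \rs(S_2)-\rs(S_1)\le C_2(S_2-S_1)\qquad (S_1<S_2).
\end{equation}
The same statements hold for the solid angle of the shadow.
\end{theorem}

\begin{proof}
Let $A_w=\int_\Sh w\,\dd x\,\dd y$, where $w=(1-b^2)^{-\kappa}$. The area corresponds to $\kappa=0$ and the solid angle to $\kappa=1/2$. By Lemma~\ref{l1}, $A_w$ is locally Lipschitz in $M$, and $DA_w=\oint wv\,\dd s$ for almost every $M$.

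By Lemma~\ref{l3} and the compactness of the active set, $v\ge\lambda\mathbf B\cdot\mathbf n+\epsilon$. Here $\epsilon>0$ is uniform on compact intervals of masses. Also $\nabla\cdot(w\mathbf B)=-(3-2\kappa)xw$. The divergence theorem gives
\begin{equation}
DA_w\ge\epsilon\oint w\,\dd s-(3-2\kappa)\lambda\int_\Sh xw\,\dd x\,\dd y .
\end{equation}
The last integral is nonpositive, because the mirror image of $\Sh\cap\{x>0\}$ lies in $\Sh$. Thus $DA_w$ is locally bounded above and below by positive constants. The same is true of $\dd S/\dd M$ and $\dd\rh/\dd M$, and the theorem follows.
\end{proof}

\section{Phase transition of the rotating AdS BH using shadow analysis}\label{s3}

Theorem~\ref{t1} makes $\rs$ a global coordinate on every isobar. Because the bound (\ref{bilip}) is two-sided, this change of coordinate neither creates nor removes a stationary point of the temperature. The curves $T(\rs)$, $T(\rh)$ and $T(S)$ have the same sequence of rising and falling branches.

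In particular, the heat capacity $C_P=T\,\dd S/\dd T$ is positive only on the rising branches of $T(\rs)$ and negative only on the falling ones. It diverges exactly where $\dd T/\dd \rs=0$. For $J=0$ and the Bardeen function, this establishes the correspondence of \cite{GLL} for all $g$ and $P$.

At a first-order transition, the large BH always has the larger shadow. Near a critical point with $T_{\rm c}>0$, the compactness arguments above allow $P$ to vary as well, so $C_1$ and $C_2$ can be chosen independently of $P$. The jumps between the coexisting phases then satisfy
\begin{equation}
C_1\,\delta S\le\delta \rs\le C_2\,\delta S .
\end{equation}
Hence $\delta\rs$ is an order parameter with exactly the exponent of $\delta S$. At a van der Waals critical point this exponent is $1/2$, whatever the spin and inclination.

If $\dd M=T\dd S$ along the isobar, equality of the free energies $M-TS$ at a temperature $T_0$ becomes
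\begin{equation}\label{maxwell}
\int_{r_{\rm s1}}^{r_{\rm s2}}(T-T_0)\,\frac{\dd S}{\dd \rs}\,\dd \rs=0 .
\end{equation}
The substitution is justified by (\ref{bilip}). The weight $\dd S/\dd\rs$ is needed. The unweighted constructions in the $T$--$\rh$ and $T$--$\rs$ planes used in \cite{GLL} are different conditions and need not give $T_0$.

For regular BHs at fixed $g$, the area entropy does not obey $\dd M=T\dd S$; see \cite{Tosh} for a recent analysis. One may then use $\hat S=\int\dd M/T$. This also has a positive continuous derivative in $M$, so all the statements above hold with $\hat S$ in place of $S$.

We next bound the angular momentum at which a transition can occur. This will be used in Sec.~\ref{s4}.

\begin{lemma}\label{l4}
For the three families (\ref{three}), if $\dd T/\dd S\le0$ at some point of an isobar, then $J<\frac{40}{121}\,l^2$.
\end{lemma}

\begin{proof}
Write $r=\rh$ and $\nu=\nu(\rh,M)$. The temperature is
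\[
4\pi T=4r+\frac{2\Xi r}{r^2+a^2}-(1+\nu)\Big(r+\frac1r\Big).
\]
This expression decreases with $a$ and with $\nu$. Along the isobar $r$ increases, while $a$ and $\nu$ do not. So $\dd T/\dd S\le0$ forces the partial derivative in $r$ to be nonpositive. With $Y=a^2/r^2$, this means
\[
(3-\nu)r^2+1+\nu\le\frac{2\Xi(1-Y)}{(1+Y)^2}.
\]
Since $0\le\nu<3$, the left side exceeds $1$, which gives $Y<1/4$. The right side is at most $2$, which gives $\nu<1$ and $r^2\le(1-\nu)/(3-\nu)\le1/3$.

In the three cases, $\nu<1$ implies that $m/M$ exceeds $(2/3)^{3/2}$, $2/3$ and $1/2$, respectively. Thus $M<2m(\rh)$, and
\[
J=aM<\frac ar\,\frac{(r^2+a^2)(1+r^2)}{\Xi^2}<\frac12\cdot\frac5{12}\cdot\frac43\cdot\frac{144}{121}=\frac{40}{121}.\qedhere
\]
\end{proof}

\section{Thermal profile of the rotating AdS BH}\label{s4}

The thermal profile assigns the temperature $T(M)$ to each point of the contour $\partial\Sh(M)$ \cite{Belhaj,GLL,LRQ}. It defines a function on the screen when the shadows are \emph{nested}, meaning that $\Sh(M_1)$ lies in the interior of $\Sh(M_2)$ whenever $M_1<M_2$. For circular shadows this follows from the growth of $\rs$. For rotating BHs it is a stronger property.

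To state the result, recall the extremal Kerr-AdS family \cite{CCK}. Its mass parameter is $m_{\rm e}(a)=\min_{r>0}(r^2+a^2)(1+r^2)/(2r)$. If the minimum is attained at $r=\sqrt p$, with $0<p<1/3$, then
\begin{equation}\label{ext}
a^2=\frac{p(1+3p)}{1-p},\qquad m_{\rm e}=\frac{\sqrt p\,(1+p)^2}{1-p},\qquad
J_{\rm e}=\frac{am_{\rm e}}{\Xi^2}=\frac{p\sqrt{(1+3p)(1-p)}}{(1-3p)^2}.
\end{equation}
Both $a$ and $J_{\rm e}$ increase with $p$. Consider the polynomial
\begin{equation}
N(p)=27p^4+108p^3-174p^2-52p+11 .
\end{equation}
It decreases on $[0,1/3]$, and $N(1/7)>0>N(1/3)$. Let $p_*$ be its root in this interval, and let $a_*$ and $j_*$ be the corresponding values of $a$ and $J_{\rm e}$:
\begin{equation}
p_*\simeq0.1465,\qquad a_*\simeq0.497,\qquad j_*\simeq0.517 .
\end{equation}
Since $p_*>1/7$, we have the exact bound $j_*>\sqrt{15}/8>40/121$.

\begin{theorem}\label{t2}
(a) If $J\le j_*l^2$, the shadows are nested along every isobar, for every admissible $m$ and every inclination.

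(b) Let $J>j_*l^2$, $m=M$ (Kerr-AdS) and $\Theta=\pi/2$. Then the retrograde end of the shadow moves strictly inward with increasing entropy, for all masses sufficiently close to the extremal one. It also does so for all nonextremal masses $M\le2J/l$.
\end{theorem}

\begin{proof}
\emph{Step 1: the speed seen by the static observer.} At an active configuration,
\begin{equation}\label{static}
-DG=\frac{\alpha^2\rho(1-z)y^2}{k\sigma}+\frac{kh}{2\rho\sigma_0}\big[\mu\sigma_0+(1+\nu)a^2-q\big].
\end{equation}
To see this, use $Dk=\alpha(u+\alpha y^2)/k$ to write
\[
-DG=\frac{k\,Dh}{2\rho}+\alpha\Big[x-\frac{\rho(u+\alpha y^2)}{k}\Big].
\]
By (\ref{hder}), Eq.~(\ref{static}) follows once the last bracket is shown to equal $\alpha\rho(1-z)y^2/(k\sigma)+hu/\sigma$. Multiply by $k\sigma$ and use $(\sigma+1-z)y^2=k^2-u^2$. The claim becomes
\[
\sigma xk-\sigma\rho u-huk-\alpha\rho(k^2-u^2)=0 .
\]
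By $\rho k=\sigma-\alpha u$, the left side is $ku(\sigma+\alpha^2-\rho^2-h)$, which vanishes.

\emph{Step 2: two necessary conditions for failure.} Suppose that $-DG\le0$. Then (\ref{static}) gives $q\ge z+\nu a^2>0$. Hence $a>0$ and $c<0$, and so $\nu\le1$. Inequality (\ref{orbit}) now gives $(3-\nu)F\le2(1-\nu)a^2(1+r^2)$. Since $(1-\nu)/(3-\nu)\le1/3$, we obtain
\begin{equation}\label{A}
\frac{F}{2ra^2}\le\frac13\Big(r+\frac1r\Big).
\end{equation}
We also have $z\le q\le2a\rho$, that is, $(r^2+a^2)^2\le4a^2\Delta$. This is equivalent to
\begin{equation}\label{B}
\frac{F}{2ra^2}\le\frac{\Psi(r,a)}8,\qquad \Psi(r,a)=\frac1r\Big(1+\frac{r^2}{a^2}\Big)\Big(3+4r^2-\frac{r^2}{a^2}\Big).
\end{equation}
If both (\ref{A}) and (\ref{B}) are equalities, eliminating $F$ yields
\begin{equation}\label{quartic}
3(1-4a^2)r^4=(6a^2+4a^4)r^2+a^4 .
\end{equation}

\emph{Step 3: Kerr-AdS.} Let $F=2m_0r$ with $m_0=\Xi^2M$, and let $\alpha=a>0$. At the retrograde end of the shadow, $y=0$, $c=-1$ and $q=2a\rho$. By (\ref{static}), $-DG$ has the sign of $z-2a\rho$. The equality case of (\ref{orbit}) can be written in either of the forms
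\begin{equation}\label{kerr}
3F-2a^2(1+r^2)=2(1+r^2)(z-2a\rho),\qquad \Pi=-4a\sqrt\Delta .
\end{equation}
Squaring the second form gives the known cubic for the equatorial photon orbits:
\[
\mathcal C(r)\equiv\frac{\Pi^2-16a^2\Delta}{4r}=\Xi^2r^3-6m_0(1+a^2)r^2+9m_0^2r-4a^2m_0=0 .
\]
Here $\Pi$ is a concave quadratic with $\Pi(\rh)>0$. Let $r_1>\rh$ be its larger zero. Then $\mathcal C(0)<0$, $\mathcal C(\rh)>0$ and $\mathcal C(r_1)<0$. The active radius has $\Pi<0$, so it exceeds $r_1$. It is therefore the largest root of $\mathcal C$, and it depends continuously on $(a,m_0)$.

In the extremal limit, $\Pi$ vanishes at $r=\sqrt p$ and $\Delta$ has a double zero there. So $\sqrt p$ is a double root of $\mathcal C$. From the product of the roots, the active radius tends to
\begin{equation}
R=\frac{4a^2m_{\rm e}}{\Xi^2p}=\frac{4\sqrt p\,(1+3p)}{(1-3p)^2}.
\end{equation}
Substituting this and (\ref{ext}), we get
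\begin{equation}\label{sign}
3F-2a^2(1+R^2)=2a^2\Big[\frac{12(1+p)^2}{(1-3p)^2}-1-\frac{16p(1+3p)^2}{(1-3p)^4}\Big]=\frac{2a^2N(p)}{(1-3p)^4}.
\end{equation}
If $J>j_*$, the extremal end of the isobar has $p>p_*$, and (\ref{sign}) is negative. By (\ref{kerr}) and continuity, $-DG<0$ near extremality. The envelope argument of Lemma~\ref{l1}(iv), applied along the negative $x$ axis, gives the first assertion of (b).

At $p=p_*$, Eqs.~(\ref{kerr}) and (\ref{sign}) show that both (\ref{A}) and (\ref{B}) are equalities. Write $r_*=R(p_*)$, which exceeds $4\sqrt{p_*}>1$, and put $\gamma(a)=m_{\rm e}(a)/a^2$. These equalities and (\ref{quartic}) give
\begin{equation}\label{star}
3\gamma(a_*)=r_*+\frac1{r_*},\qquad 8\gamma(a_*)=\Psi(r_*,a_*),\qquad (1-4a_*^2)\,r_*^2>2a_*^2 .
\end{equation}
In particular $a_*<1/2$.

For $a\ge1/2$, Eq.~(\ref{quartic}) has no positive root. By (\ref{kerr}), $z-2a\rho$ then cannot vanish on the connected region $1/2\le a<1$, $m_0>m_{\rm e}(a)$. It is negative near extremality, so it is negative on the whole region. Since $a\ge1/2$ means $M\le2J$, this completes the proof of (b).

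\emph{Step 4: general $m$.} Let $0<J\le j_*$. For $r\ge\rh$,
\begin{equation}\label{lower}
\frac F{2r}=\Xi^2m(r)\ge\Xi^2m(\rh)=\frac{(\rh^2+a^2)(1+\rh^2)}{2\rh}>m_{\rm e}(a).
\end{equation}
The last inequality is strict because $\Delta'(\rh)>0$ and $\partial_rm\ge0$ prevent $\rh$ from being the minimum point that defines $m_{\rm e}$. Since $m\le M$, we obtain $J>am_{\rm e}(a)/\Xi^2=J_{\rm e}$, and hence $a<a_*$. The function $\gamma(a)=\min_r(1+r^2/a^2)(1+r^2)/(2r)$ is decreasing. Therefore
\begin{equation}\label{gam}
\frac{F}{2ra^2}>\gamma(a_*)\qquad(r\ge\rh).
\end{equation}

Assume that $-DG\le0$ at some active radius $r$. If $r\le1$, then (\ref{lower}) gives
\[
F/r>a^2(\rh+1/\rh)>a^2(r+1/r),
\]
contrary to (\ref{A}). So $r>1$. Now (\ref{A}), (\ref{gam}) and (\ref{star}) give $r+1/r>r_*+1/r_*$, and hence $r>r_*$.

We need two monotonicity properties of $\Psi$. First, for $r\ge1$ and $a\le1/2$, the derivative of $r\Psi$ with respect to $r^2/a^2$ at fixed $r$ is $2+4r^2-2r^2/a^2<0$. So $\Psi$ increases with $a$ in this range. Second, with $\eta=1-4a_*^2>0$,
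\[
a_*^4\Psi(r,a_*)=-\eta r^3+a_*^2(3-\eta)r+3a_*^4/r .
\]
The derivative of this function is less than $3a_*^2-3\eta r^2$, which is negative for $r\ge r_*$ by (\ref{star}). Combining these facts with (\ref{gam}) and (\ref{B}), we find
\[
8\gamma(a_*)<\Psi(r,a)\le\Psi(r,a_*)<\Psi(r_*,a_*)=8\gamma(a_*),
\]
a contradiction.

Thus $-DG>0$ at every active configuration. For $J=0$ this is immediate from Step 2. By compactness and Lemma~\ref{l1}(iv), $\partial_Mb_{\rm e}$ is locally bounded below by a positive constant almost everywhere. Since $b_{\rm e}$ is Lipschitz, it increases strictly with $M$ in every direction $\psi$. This proves (a).
\end{proof}

Theorem~\ref{t2} and Lemma~\ref{l4} have two consequences for the thermal profile.

First, for the rotating Bardeen-AdS, rotating Hayward-AdS and Kerr--Newman-AdS BHs, every isobar with a critical point or an unstable branch has $J<j_*l^2$. Its thermal profile is therefore well defined at every inclination. Along each ray from the centre of the screen, the profile has the same sequence of rising and falling temperatures as $T(S)$. The N-type pattern that \cite{GLL} found for a circular shadow thus appears in every direction of the asymmetric one.

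Second, for $J>j_*l^2$ the equatorial Kerr-AdS profile is multivalued. Take two masses in the range of Theorem~\ref{t2}(b). The heavier BH has the larger shadow area, by Theorem~\ref{t1}, but its retrograde end lies inside the shadow of the lighter one. The two contours must cross. By Lemma~\ref{l4} they carry different temperatures.

In terms of the pressure, the threshold is
\begin{equation}
P_*=\frac{3j_*}{8\pi J}\simeq\frac{0.0617}{J}.
\end{equation}
The Kerr-AdS critical point is at $l_{\rm c}\simeq6.464\sqrt J$ \cite{LRQ}, so $P_*\simeq21.6\,P_{\rm c}$. The failure therefore does not show up in plots made near the critical pressure.

\section{Conclusions and discussions}\label{s5}

We have proved that the shadow area and the entropy increase together along every isobar of the rotating AdS BHs (\ref{metric}) with an admissible mass function. No restriction is placed on the spin, the inclination or the distance from extremality, and the photon orbit is not assumed to be unique. The conditions (\ref{adm}) are used only outside the horizon, so regular and singular BHs obey the same theorem. It follows that the shadow radius reproduces the stability branches, the coexistence condition (\ref{maxwell}) and the critical exponent of the entropy.

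The thermal profile is less robust than the shadow radius. It exists for the whole class when $J\le j_*l^2$, and Kerr-AdS shows that this constant cannot be improved. For the three standard families, all isobars with a phase transition lie within this range.

These results concern paths of fixed $J$ and $P$, the areal shadow radius, and an observer on the conformal boundary. We have not treated the reference-circle radius at finite distance that is used in \cite{ZG,LRQ}. The rotating regular metrics were taken as prescribed geometries. As in \cite{GLL}, light was assumed to follow their null geodesics. Photons of a nonlinear electrodynamics follow an effective metric instead \cite{Novello}, and extending Lemma~\ref{l3} to that case remains open.

\end{document}
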